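\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\FY{\operatorname{FY}}

\begin{document}

\title[Fractional Young inequalities]{Fractional Young inequalities and an $L^p$ form of the monotonicity of entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two families of $L^p$ inequalities for overlapping convolutions. The first is the fractional Young inequality of Bobkov, Madiman and Wang, which we establish with constant $1$, for every fractional partition, in the range below $L^2$ that their Fourier argument does not reach. For equal exponents $p$ the inequality turns out to hold with a finite constant if and only if $p\le 2$; in particular their conjecture is false as stated. The second is a R\'enyi entropy version of the Artstein--Ball--Barthe--Naor inequality. It holds for every $p>1$, uniformly in the dimension and the number of summands, and it gives the monotonicity of Shannon entropy as $p\to1$. This answers a question of Bennett and Tao. We also show that $L^p$ norms of convolution powers are log-convex for $1\le p\le2$.
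\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When all of its exponents tend to $1$, the sharp form of Young's convolution inequality \cite{beckner,BL} turns into the entropy power inequality of Shannon and Stam \cite{stam}; this was discovered by Lieb \cite{lieb}. The entropy power inequality has a well-known strengthening, due to Artstein, Ball, Barthe and Naor \cite{ABBN}. If $X_1,\dots,X_n$ are independent random vectors in $\R^d$ with sum $S$, and $N\coloneqq e^{2H/d}$ where $H$ is the Shannon entropy, then
\begin{equation}\label{abbn}
N(S)\ge\frac1{n-1}\sum_{j=1}^nN(S-X_j).
\end{equation}
This implies that entropy increases at every step of the central limit theorem. The original proof of \eqref{abbn}, and later ones such as \cite{MB,courtade}, integrate a Fisher information inequality along the heat flow, a method that is specific to Shannon entropy.

Bennett and Tao \cite{BT} realized the entropic Brascamp--Lieb inequalities as $p\to1$ limits of their adjoint Brascamp--Lieb inequalities, and asked in \cite[Section 10]{BT} whether the monotonicity of entropy is also a limit of $L^p$ inequalities. A candidate had been put forward by Bobkov, Madiman and Wang \cite{BMW}, and we begin by describing it.

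Throughout, $G$ is either a discrete abelian group with counting measure or $\R^d$ with Lebesgue measure, $[n]\coloneqq\{1,\dots,n\}$, and $p'$ is the exponent dual to $p$. Given functions $f_1,\dots,f_n$ on $G$ and a non-empty $A\subseteq[n]$, we write $f_A$ for the convolution of the $f_j$ with $j\in A$. Thus $f_A$ is the pushforward of $\bigotimes_{j\in A}f_j$ under summation.

\begin{definition}[Fractional Young constants]\label{fy-def}
A \emph{fractional partition} $\beta$ of $[n]$ is a family of non-empty sets $A\subseteq[n]$ with weights $\beta_A>0$ such that $\sum_{A\ni j}\beta_A=1$ for every $j$. Let $\mathbf p=(p_A)$ and $r$ be exponents in $[1,\infty]$ related by
\begin{equation}\label{scaling}
\frac1{r'}=\sum_A\frac{\beta_A}{p_A'}.
\end{equation}
The \emph{fractional Young constant} $\FY_G(\beta,\mathbf p)\in(0,\infty]$ is the least constant such that
\begin{equation}\label{fy}
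\|f_{[n]}\|_r\le\FY_G(\beta,\mathbf p)\prod_A\|f_A\|_{p_A}^{\beta_A}
\end{equation}
for all non-negative integrable $f_1,\dots,f_n$ on $G$.
\end{definition}

\begin{example}[Partitions]
If the sets $A$ partition $[n]$ and $\beta_A=1$, then \eqref{fy} is Young's inequality.
\end{example}

\begin{example}[Leaving one out]\label{loo}
The sets $[n]\setminus\{j\}$ with weights $\frac1{n-1}$ form the fractional partition that underlies \eqref{abbn}. One instance of \eqref{fy} with $n=3$ is
\[
\|f*g*h\|_{3/2}^2\lesssim\|f*g\|_{9/7}\,\|g*h\|_{9/7}\,\|h*f\|_{9/7}.
\]
\end{example}

Bobkov, Madiman and Wang conjectured that for all exponents in $(1,\infty)$ obeying \eqref{scaling},
\begin{equation}\label{bmw}
\FY_{\R^d}(\beta,\mathbf p)\le\Bigl(C_r^{-1}\prod_AC_{p_A}^{\beta_A}\Bigr)^d,\qquad C_p^2\coloneqq\frac{p^{1/p}}{(p')^{1/p'}}.
\end{equation}
They showed that \eqref{bmw} implies \eqref{abbn} as $r\to1$, and they deduced \eqref{bmw} from the sharp Hausdorff--Young inequality when $p_A\le2\le r$. For $1<r<2$ we know of no earlier proof that the constant is even finite for general $\beta$. The conjecture also has a reverse form with exponents below $1$. We do not discuss it, except to recall that the Brunn--Minkowski inequality it implies fails in high dimensions \cite{FMMZ}.

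\subsection{Main results}

Our first theorem gives \eqref{fy} below $L^2$.

\begin{theorem}[Fractional Young inequality]\label{main-fy}
Let $\beta,\mathbf p,r$ be as in Definition \ref{fy-def}, and suppose that $p_A\le\min(r,2)$ for every $A$. Then $\FY_G(\beta,\mathbf p)\le1$.
\end{theorem}

The new case is $1<r<2$. When $G$ is discrete the constant $1$ is optimal, as delta functions show. The condition $p_A\le r$ is automatic when the $p_A$ are all equal, and also when $1/p_A'=\sum_{j\in A}s_j$ for some $s_j\ge0$. For equal exponents we obtain the exact range of validity.

\begin{corollary}[Finiteness criterion]\label{criterion}
Let $G$ be $\Z$ or $\R^d$. Suppose that $\beta$ contains a proper subset of $[n]$, that $p_A=p$ for every $A$, and that \eqref{scaling} holds. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\FY_G(\beta,\mathbf p)$ is finite.
\item[(ii)] $\FY_G(\beta,\mathbf p)\le1$.
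\item[(iii)] $p\le2$.
\end{itemize}
In particular, the conjecture \eqref{bmw} is false as stated.
\end{corollary}

In Example \ref{loo}, with equal exponents and $n\ge3$, the range of validity is therefore $1\le r\le\frac{2(n-1)}{n-2}$. The part covered by \cite{BMW} is $2\le r\le\frac{2(n-1)}{n-2}$, which shrinks to a point as $n\to\infty$.

\begin{remark}[The role of positivity]
Unlike Young's inequality and the case $r\ge2$, Theorem \ref{main-fy} fails for signed functions when $r<2$. On $G=\mathbb F_2^m\times\mathbb F_2^m$ let $f(x,y)\coloneqq2^{-m}(-1)^{x\cdot y}$. Then $f*f=\delta_0$, whereas $\|f*f*f\|_r=2^{m(2/r-1)}$ is unbounded in $m$.
\end{remark}

We do not prove that the constant $1$ can be lowered to the value in \eqref{bmw} when $G=\R^d$ and $1<r<2$. With the constant $1$, the limit $r\to1$ does not give \eqref{abbn}. Our second theorem supplies an $L^p$ inequality whose limit is \eqref{abbn}, and it holds for all $p>1$. For a probability density $f$ on $\R^d$, the \emph{R\'enyi entropy power} of order $p$ is
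\[
N_p(f)\coloneqq\|f\|_p^{-2p'/d},
\]
with $N_p(f)=0$ if $f\notin L^p$.

\begin{theorem}[$L^p$ monotonicity of entropy]\label{main-abbn}
Let $1<p<\infty$ and $\alpha\coloneqq1+12(p-1)$. For all $d\ge1$, $n\ge2$ and all probability densities $f_1,\dots,f_n$ on $\R^d$,
\begin{equation}\label{lp-abbn}
N_p(f_{[n]})^\alpha\ge\frac1{n-1}\sum_{j=1}^nN_p(f_{[n]\setminus\{j\}})^\alpha.
\end{equation}
In particular, for every probability density $f$ and every $n\ge1$,
\[
\|f^{*(n+1)}\|_p\le\Bigl(\frac n{n+1}\Bigr)^{\frac d{2\alpha p'}}\|f^{*n}\|_p.
\]
\end{theorem}

If the $f_j$ lie in some $L^{p_0}$ with $p_0>1$, then $N_p(f_A)\to N(f_A)$ and $\alpha\to1$ as $p\to1$, so \eqref{lp-abbn} becomes \eqref{abbn}. This answers the question of Bennett and Tao. The proof does not use \eqref{abbn}.

\begin{remark}[Earlier R\'enyi inequalities]\label{renyi-rem}
The case $n=2$ of \eqref{lp-abbn} is due to Bobkov and Marsiglietti \cite{BM} with $\alpha=\frac{p+1}2$. Li \cite{li} improved the exponent to
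\[
\alpha_*(p)\coloneqq\frac{(p-1)\log2}{(p+1)\log(p+1)-p\log p-\log4}.
\]
These results and the related one in \cite{BC} rest on the sharp Young inequality, and concern non-overlapping sums. We check in Remark \ref{optimal} that no dimension-free exponent can be smaller than $\alpha_*(p)$. So our $\alpha-1$ is optimal up to a constant factor as $p\to1$, and up to a factor $O(\log p)$ as $p\to\infty$. We have not tried to optimize the number $12$. For a different extension of \eqref{abbn}, to Shannon entropy on torsion-free groups, see Liu \cite{liu}.
\end{remark}

The simplest consequence of the method behind Theorem \ref{main-fy} is the following.

\begin{theorem}[Log-convexity of convolution powers]\label{logconvex}
If $1\le p\le2$, then for all non-negative integrable $u,f$ on $G$,
\begin{equation}\label{lc}
\|u*f\|_p^2\le\|u\|_p\,\|u*f*f\|_p.
\end{equation}
If $p>2$, this fails on $\Z$ and on $\R^d$, even up to a constant.
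\end{theorem}

Thus for $1<p\le2$ the R\'enyi entropy of a random walk on $G$ is a concave function of time. For $p=2$ this follows from Plancherel's theorem, and the limit $p\to1$ is the concavity of Shannon entropy of Kaimanovich and Vershik \cite{KV}.

All three theorems start from a variational formula that expresses $\|f_A\|_p$ through Shannon entropies of \emph{dependent} random variables. In Section \ref{sec:glue} we recall this formula, prove a gluing lemma for couplings, and deduce \eqref{lc} on discrete groups. The gluing lemma is the source of the threshold $p=2$. Section \ref{sec:upper} proves Theorem \ref{main-fy}, and Section \ref{sec:fail} gives the counterexamples above $L^2$. Section \ref{sec:abbn} proves Theorem \ref{main-abbn} by a transport argument, and Section \ref{sec:questions} lists some questions.

\section{Gluing couplings and the log-convexity of convolution powers}\label{sec:glue}

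We write $H$ for Shannon entropy with respect to the measure on $G$, $I$ for mutual information, and $D(\cdot\|\cdot)$ for relative entropy. If $Z$ is a finite tuple of $G$-valued random variables, $\Sigma Z$ is the sum of its entries; the empty tuple has sum $0$. Given probability densities $f_j$ and a tuple $Z=(Z_j)_{j\in A}$, we let $D(Z)$ denote the relative entropy of the law of $Z$ with respect to $\bigotimes_{j\in A}f_j$.

The following formula is standard. It is a form of the duality in \cite{CCE}, which was applied to Young's inequality in \cite{CEL}.

\begin{lemma}[Variational formula]\label{var}
Let $1\le p<\infty$ and $f_A\in L^p$. For any tuple $Z=(Z_j)_{j\in A}$ such that $D(Z)$ and $H(\Sigma Z)$ are finite,
\begin{equation}\label{var-eq}
-\log\|f_A\|_p\le D(Z)+\frac1{p'}H(\Sigma Z).
\end{equation}
Equality holds if $Z$ has the density
\begin{equation}\label{gibbs}
\|f_A\|_p^{-p}\,f_A\Bigl(\sum_{j\in A}z_j\Bigr)^{p-1}\prod_{j\in A}f_j(z_j).
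\end{equation}
\end{lemma}

\begin{proof}
Let $q$ be the density of $\Sigma Z$. By data processing $D(Z)\ge D(q\|f_A)$, and a direct computation gives
\[
D(q\|f_A)+\frac1{p'}H(q)=\frac1pD\Bigl(q\,\Big\|\,\frac{f_A^p}{\|f_A\|_p^p}\Bigr)-\log\|f_A\|_p.
\]
This proves \eqref{var-eq}. For the density \eqref{gibbs}, the likelihood ratio of $Z$ is a function of $\Sigma Z$, and $q=f_A^p/\|f_A\|_p^p$. So both inequalities are equalities.
\end{proof}

For the rest of this section $G$ is discrete, and all functions and random variables have finite support. Fix $0\le s\le\frac12$, and for a tuple $Z$ put
\[
\Lambda(Z)\coloneqq H(Z)-sH(\Sigma Z).
\]
When $s=1/p'$, the right-hand side of \eqref{var-eq} equals
\begin{equation}\label{theta-lambda}
-\Lambda(Z)-\sum_{j\in A}\E\log f_j(Z_j),
\end{equation}
and the last sum depends only on the laws of the individual entries. The next lemma says that $\Lambda$ is supermodular, provided that we may change the coupling.

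\begin{lemma}[Gluing]\label{glue}
Let $W,X,Y$ be tuples, and suppose that we are given laws for $(W,X)$ and $(W,Y)$ with the same $W$-marginal.
\begin{itemize}
\item[(i)] There is a triple $(\tilde W,\tilde X,\tilde Y)$ whose components have the laws of $W$, $X$ and $Y$ respectively, and such that
\begin{equation}\label{glue-eq}
\Lambda(\tilde W,\tilde X,\tilde Y)+\Lambda(W)\ge\Lambda(W,X)+\Lambda(W,Y).
\end{equation}
\item[(ii)] If $W,X,Y$ are single variables and the two given laws are the same, one can arrange in addition that $(\tilde W,\tilde X)$ has the law of $(W,X)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $W,X,Y$ are single variables. Realize them on one space so that $X$ and $Y$ are conditionally independent given $W$. Then
\begin{equation}\label{ci}
H(W,X,Y)=H(W)+H(X|W)+H(Y|W)=H(W,X)+H(W,Y)-H(W).
\end{equation}
Put
\[
a\coloneqq H(Y|W+X)-H(Y|W),\qquad b\coloneqq H(X|W+Y)-H(X|W).
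\]
Both are non-negative, because $H(Y|W)=H(Y|W,X)$ and $H(X|W)=H(X|W,Y)$.

Each of the pairs $(W+X,Y)$ and $(W+Y,X)$ determines $W+X+Y$, and together they determine $(W,X,Y)$. By the submodularity of entropy,
\[
H(W+X+Y)+H(W,X,Y)\le H(W+X,Y)+H(W+Y,X).
\]
Expanding the right-hand side by the chain rule and using \eqref{ci}, we get
\begin{equation}\label{sum-bound}
H(W+X+Y)\le H(W+X)+H(W+Y)-H(W)+a+b.
\end{equation}

By symmetry we may assume that $a\ge b$. Keep $(\tilde W,\tilde X)\coloneqq(W,X)$, and draw $\tilde Y$ from the conditional law of $Y$ given $W+X$, with no further dependence on $(W,X)$. Then $(W+X,\tilde Y)$ has the law of $(W+X,Y)$. Hence $\tilde Y$ has the law of $Y$, and the law of the total sum is unchanged. The joint entropy, however, has increased:
\[
H(W,X,\tilde Y)=H(W,X)+H(Y|W+X)=H(W,X,Y)+a.
\]
Together with \eqref{ci} and \eqref{sum-bound} this gives
\[
\Lambda(W,X,\tilde Y)\ge\Lambda(W,X)+\Lambda(W,Y)-\Lambda(W)+a-s(a+b).
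\]
Since $s\le\frac12$ and $a\ge b\ge0$, we have $a-s(a+b)\ge0$, which proves \eqref{glue-eq}. In the situation of (ii) we have $a=b$, so this choice is available, and it preserves the law of $(W,X)$.

For general tuples, apply the above to $w\coloneqq\Sigma W$, $x\coloneqq\Sigma X$ and $y\coloneqq\Sigma Y$, obtaining $(\tilde w,\tilde x,\tilde y)$. Given this triple, draw $\tilde W,\tilde X,\tilde Y$ independently from the laws of $W,X,Y$ conditioned on having sums $\tilde w,\tilde x,\tilde y$ respectively. Then
\begin{align*}
\Lambda(\tilde W,\tilde X,\tilde Y)&=\Lambda(\tilde w,\tilde x,\tilde y)+H(W|w)+H(X|x)+H(Y|y),\\
\Lambda(W)&=\Lambda(w)+H(W|w),\\
\Lambda(W,X)&\le\Lambda(w,x)+H(W|w)+H(X|x),
\end{align*}
and similarly for $\Lambda(W,Y)$. So \eqref{glue-eq} follows from the single variable case.
\end{proof}

\begin{remark}
When $W,X,Y$ are independent, $a=b=0$ and \eqref{sum-bound} is the inequality of Kaimanovich and Vershik \cite{KV}, an entropic counterpart of Petridis's lemma \cite{petridis} in sumset theory. Conditionally independent copies are used in a similar way in the entropic Balog--Szemer\'edi--Gowers lemma of \cite{tao}. The additional step here is the resampling, which gains $\max(a,b)$ and so pays for the loss $s(a+b)$.
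\end{remark}

\begin{proof}[Proof of \eqref{lc} for finitely supported functions]
Normalize $u$ and $f$ to be probability densities, and let $s\coloneqq1/p'\le\frac12$. Let $(W,X)$ attain equality in Lemma \ref{var} for $u*f$. Apply Lemma \ref{glue} to two copies of the law of $(W,X)$. By Lemma \ref{var} and \eqref{theta-lambda},
\begin{align*}
\log\|u*f*f\|_p+\log\|u\|_p&\ge\Lambda(\tilde W,\tilde X,\tilde Y)+\Lambda(W)+2\E\log u(W)+2\E\log f(X)\\
&\ge2\bigl(\Lambda(W,X)+\E\log u(W)+\E\log f(X)\bigr),
\end{align*}
and the last expression is $2\log\|u*f\|_p$.
\end{proof}

The passage to general functions and to $\R^d$ is made at the end of the next section.

\section{Upper bounds for fractional Young constants}\label{sec:upper}

In this section we prove Theorem \ref{main-fy}. Until the last paragraph, $G$ is discrete and the $f_j$ are finitely supported. By homogeneity we take them to be probability densities.

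For $r\ge2$ the argument is that of \cite{BMW}. We have $|\widehat{f_{[n]}}|=\prod_A|\widehat{f_A}|^{\beta_A}$, so the Hausdorff--Young and H\"older inequalities and \eqref{scaling} give
\[
\|f_{[n]}\|_r\le\|\widehat{f_{[n]}}\|_{r'}\le\prod_A\|\widehat{f_A}\|_{p_A'}^{\beta_A}\le\prod_A\|f_A\|_{p_A}^{\beta_A}.
\]

Now let $r\le2$, and put $s\coloneqq1/r'\le\frac12$. Let $X=(X_1,\dots,X_n)$ have the density \eqref{gibbs} with $A=[n]$ and $p=r$. For $A\subseteq[n]$ write $X_A\coloneqq(X_j)_{j\in A}$ and $S_A\coloneqq\Sigma X_A$, and let $S\coloneqq S_{[n]}$. For any vector $v\in\R^n$ we write $v(A)\coloneqq\sum_{j\in A}v_j$. Define
\[
\ell_j\coloneqq-\E\log f_j(X_j),\qquad D_A\coloneqq D(X_A)=\ell(A)-H(X_A),
\]
and
\[
\Theta(A)\coloneqq D_A+sH(S_A)=\ell(A)-\Lambda(X_A),\qquad e_j\coloneqq\Theta([n])-\Theta([n]\setminus\{j\}).
\]
By Lemma \ref{var} we have $\Theta([n])=-\log\|f_{[n]}\|_r$, and
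\begin{equation}\label{optimality}
\Theta([n])\le D(Z)+sH(\Sigma Z)
\end{equation}
for every $n$-tuple $Z$. The next two propositions both come from testing \eqref{optimality} against tuples built by gluing.

\begin{proposition}\label{remove}
For every $A\subseteq[n]$ we have $\Theta(A)\le\Theta([n])-e([n]\setminus A)$.
\end{proposition}

\begin{proof}
Let $B\subset[n]$ and $j\notin B$, and put $C\coloneqq[n]\setminus(B\cup\{j\})$. Apply Lemma \ref{glue}(i) to the laws of $(X_B,X_j)$ and $(X_B,X_C)$. The result is an $n$-tuple $Z$ in which each $Z_i$ has the law of $X_i$. By \eqref{optimality} and \eqref{glue-eq},
\[
\Theta([n])\le\ell([n])-\Lambda(Z)\le\Theta(B\cup\{j\})+\Theta([n]\setminus\{j\})-\Theta(B).
\]
That is, $\Theta(B\cup\{j\})-\Theta(B)\ge e_j$. Now add the elements of $[n]\setminus A$ to $A$ one at a time.
\end{proof}

\begin{proposition}\label{replace}
For every $T\subseteq[n]$ we have $D_T\le e(T)$.
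\end{proposition}

\begin{proof}
The idea is to attach to $S$ a fresh copy $X_j'$ of each $X_j$ with $j\in T$, at a cost $e_j$ each, and then to use these copies in place of the originals.

Fix $j$ and let $W\coloneqq S-X_j$. Lemma \ref{glue}(ii), applied to the law of $(W,X_j)$, provides a variable $X_j'$ with the law of $X_j$, coupled to $(W,X_j)$, such that
\[
\Lambda(W,X_j,X_j')-\Lambda(W,X_j)\ge\Lambda(W,X_j)-\Lambda(W).
\]
The left-hand side is
\[
H(X_j'|W,X_j)-s\bigl(H(S+X_j')-H(S)\bigr)\le\Lambda(S,X_j')-\Lambda(S).
\]
The right-hand side is
\[
H(X_j|W)-s\bigl(H(S)-H(W)\bigr)\ge H(X_j|X_{[n]\setminus\{j\}})-s\bigl(H(S)-H(W)\bigr)=\ell_j-e_j.
\]
So for each $j$ we have a law for $(S,X_j')$, with the correct marginals, such that
\[
\Lambda(S,X_j')-\Lambda(S)\ge\ell_j-e_j.
\]

We glue these laws over $S$, one $j\in T$ at a time, using Lemma \ref{glue}(i). Each step preserves the law of $S$ and of each $X_j'$. We end with a law for $(S,X_T')$, where $X_T'=(X_j')_{j\in T}$, such that $\Lambda(S,X_T')-\Lambda(S)\ge\ell(T)-e(T)$. Writing $S_T'\coloneqq\Sigma X_T'$, this reads
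\begin{equation}\label{attached}
H(X_T'|S)-sH(S+S_T')\ge\ell(T)-e(T)-sH(S).
\end{equation}

Now realize $X$ and $X_T'$ so that they are conditionally independent given $S$. Let $Z$ be the $n$-tuple with $Z_j=X_j'$ for $j\in T$ and $Z_j=X_j$ for $j\notin T$. Each $Z_j$ has the law of $X_j$, and $\Sigma Z=S+S_T'-S_T$. Hence
\[
H(\Sigma Z|X_T)\le H(S+S_T'),\qquad H(Z|X_T)=H(X)-H(X_T)+H(X_T'|S).
\]
Apply \eqref{optimality} to the conditional law of $Z$ given each value of $X_T$, and average. Using \eqref{attached} in the third line, we obtain
\begin{align*}
\Theta([n])&\le\ell([n])-H(Z|X_T)+sH(\Sigma Z|X_T)\\
&\le D_{[n]}+H(X_T)-H(X_T'|S)+sH(S+S_T')\\
&\le D_{[n]}+H(X_T)-\ell(T)+e(T)+sH(S)\\
&=\Theta([n])-D_T+e(T).\qedhere
\end{align*}
\end{proof}

We now share the total $D_{[n]}$ among the indices. The argument is a standard one for supermodular set functions; compare \cite{shapley}.

\begin{lemma}\label{allocation}
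There is $\xi\in\R^n$ such that $\xi_j\le e_j$ for all $j$, $\xi(T)\ge D_T$ for all $T$, and $\xi([n])=D_{[n]}$.
\end{lemma}

\begin{proof}
The vectors with the first two properties form a compact set, which contains $e$ by Proposition \ref{replace}. Choose $\xi$ in this set with $\xi([n])$ minimal, and call $T$ \emph{tight} if $\xi(T)=D_T$. Every $j$ lies in a tight set, since otherwise $\xi_j$ could be decreased. Entropy is submodular, so $T\mapsto D_T$ is supermodular. If $T$ and $T'$ are tight, it follows that
\[
\xi(T\cup T')+\xi(T\cap T')=D_T+D_{T'}\le D_{T\cup T'}+D_{T\cap T'},
\]
which forces $T\cup T'$ to be tight. Hence $[n]$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-fy}]
By Proposition \ref{remove} and Lemma \ref{allocation},
\[
D_A+sH(S_A)\le\Theta([n])-\xi([n]\setminus A)=\xi(A)+sH(S).
\]
We also have $D_A\le\xi(A)$. Since $0\le1/p_A'\le s$, a convex combination of these two inequalities, together with Lemma \ref{var}, gives
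\[
-\log\|f_A\|_{p_A}\le D_A+\frac1{p_A'}H(S_A)\le\xi(A)+\frac1{p_A'}H(S).
\]
Multiply by $\beta_A$ and sum. As $\sum_A\beta_A\xi(A)=\xi([n])=D_{[n]}$, the relation \eqref{scaling} yields
\[
-\sum_A\beta_A\log\|f_A\|_{p_A}\le D_{[n]}+sH(S)=-\log\|f_{[n]}\|_r.
\]
This is \eqref{fy} with constant $1$.

It remains to remove the restrictions on $G$ and the $f_j$. On a discrete group, monotone convergence gives the general case. On $\R^d$, suppose first that the $f_j$ are continuous with compact support, and define $f_j^\eps(m)\coloneqq\eps^df_j(\eps m)$ for $m\in\Z^d$. By uniform convergence of Riemann sums, for every $A$ and $1\le q\le\infty$,
\[
\|f_A^\eps\|_{\ell^q(\Z^d)}=\eps^{d/q'}\bigl(\|f_A\|_{L^q(\R^d)}+o(1)\bigr)\qquad\text{as }\eps\to0.
\]
The powers of $\eps$ cancel in \eqref{fy} by \eqref{scaling}, so the inequality on $\Z^d$ implies the inequality for such $f_j$. Bounded $f_j$ with compact support can be approximated by continuous ones in $L^1\cap L^2$. The right-hand side of \eqref{fy} then converges by Young's inequality, and the left-hand side is lower semicontinuous by Fatou's lemma. Monotone convergence gives the general case. The same steps extend \eqref{lc} to all $G$ and all non-negative integrable $u,f$.
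\end{proof}

\section{Failure above $L^2$}\label{sec:fail}

Here we complete the proofs of Corollary \ref{criterion} and Theorem \ref{logconvex}. Let $2<p\le\infty$, and let $E\coloneqq\{10,10^2,\dots,10^M\}\subset\Z$ with $M$ large. The function $1_E*1_{-E}$ equals $M$ at the origin and is at most $1$ elsewhere, on a set of fewer than $M^2$ points. Hence
\begin{equation}\label{sidon}
M\le\|1_E*1_{-E}\|_\infty\le\|1_E*1_{-E}\|_p\le2M.
\end{equation}

\begin{proof}[Proof of Corollary \ref{criterion}]
Since $\sum_A\beta_A\ge1$, the relation \eqref{scaling} gives $p\le r$. So (iii) implies (ii) by Theorem \ref{main-fy}, and (ii) trivially implies (i). It remains to show that (i) fails when $p>2$.

Choose indices $i,j$ such that some set in $\beta$ contains $i$ but not $j$. Then $\kappa\coloneqq\sum_{A\supseteq\{i,j\}}\beta_A<1$, and the sets containing exactly one of $i,j$ have total weight $2(1-\kappa)$. On $\Z$ take $f_i\coloneqq1_E$ and $f_j\coloneqq1_{-E}$, and let all the other functions be $\delta_0$. By \eqref{sidon},
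\[
\|f_{[n]}\|_r\ge M,\qquad\prod_A\|f_A\|_p^{\beta_A}\le2M^{\kappa+2(1-\kappa)/p}.
\]
The last exponent is less than $1$, so the constant is infinite.

On $\R^d$, embed $\Z$ in a coordinate axis and replace each point mass by the indicator function of the corresponding translate of $[0,1/n]^d$. This multiplies every norm by a constant independent of $M$.
\end{proof}

For the second part of Theorem \ref{logconvex}, take $u\coloneqq1_{-E}$ and $f\coloneqq1_E$. The function $u*f*f$ is at most $2M$ on $E$, and at most $2$ on the rest of its support, which has at most $M^3$ points. For $p>2$ this gives $\|u*f*f\|_p\lesssim M^{1+1/p}$. So the right-hand side of \eqref{lc} is $O(M^{1+2/p})$, while the left-hand side is at least $M^2$. The example transfers to $\R^d$ as before.

\section{The $L^p$ monotonicity of entropy}\label{sec:abbn}

In this section we prove Theorem \ref{main-abbn}. Lemma \ref{var} reduces it to a statement about Shannon entropy for dependent vectors. The proofs of \eqref{abbn} cited above use independence through a variance inequality of Hoeffding type. We replace that inequality by the chain rule for mutual information, in which dependence produces an explicit error term. Mutual information was used for a related purpose, for independent variables, in \cite{KN}. We replace the heat flow by triangular transport maps, which appear in Rioul's proof of the entropy power inequality \cite{rioul}.

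\subsection{A transport lemma}

Call a random vector \emph{regular} if it has a continuous density $q$ with $ce^{-C|x|^2}\le q(x)\le Ce^{-c|x|^2}$ for some $c,C>0$. Images of regular vectors under surjective linear maps are regular, and they have finite entropy. Let $\phi$ and $\Phi$ be the standard gaussian density and distribution function on $\R$.

Suppose that $(V,Y)$ is regular, with $V=(V^1,\dots,V^d)\in\R^d$. Let $\Gamma(V|Y)\in\R^d$ be the vector with coordinates $\Phi^{-1}(F_k(V^k))$, where $F_k$ is the conditional distribution function of $V^k$ given $(V^{<k},Y)$. Define $\Gamma(V)$ in the same way without $Y$. Both vectors are standard gaussians, and $\Gamma(V)$ is a bijective function of $V$. If $Y\in\R^d$, then
\begin{equation}\label{shift}
\Gamma(V+Y|Y)=\Gamma(V|Y).
\end{equation}

The next lemma is a version of Talagrand's transport inequality \cite{talagrand}, in the dimensional form of \cite{BBG}. We include the proof because we need it for these particular couplings.

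\begin{lemma}\label{transport}
If $(V,Y)$ is regular, then $\frac1d\E\langle\Gamma(V),\Gamma(V|Y)\rangle\ge e^{-I(V;Y)/d}$.
\end{lemma}

\begin{proof}
Let $w$ and $v$ be the $k$th coordinates of $\Gamma(V)$ and $\Gamma(V|Y)$. Conditionally on $(V^{<k},Y)$, the variable $v$ is a standard gaussian, and $w=\tau(v)$ for an increasing $C^1$ function $\tau$. Writing $q$ for conditional densities, we have
\[
\tau'(v)=\frac{\phi(v)}{\phi(w)}\cdot\frac{q(V^k|V^{<k})}{q(V^k|V^{<k},Y)}.
\]
Gaussian integration by parts, justified by Tonelli's theorem since $\tau'>0$, gives $\E\,wv=\E\,\tau'(v)$. Both $v$ and $w$ are standard gaussians, so $\E\log\phi(v)=\E\log\phi(w)$. By Jensen's inequality,
\[
\E\,wv\ge\exp\bigl(\E\log\tau'(v)\bigr)=\exp\bigl(-I(V^k;Y|V^{<k})\bigr).
\]
Average over $k$, and use the convexity of the exponential and the chain rule.
\end{proof}

\subsection{An inequality for dependent vectors}

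\begin{proposition}\label{dependent}
Let $X=(X_1,\dots,X_n)\in(\R^d)^n$ be regular, with $n\ge2$ and with no independence assumed. Let $S\coloneqq\Sigma X$ and $X_{-j}\coloneqq(X_i)_{i\ne j}$, and put
\[
a_j\coloneqq\frac2dI(X_j;S),\qquad b_j\coloneqq\frac2dI(X_j;X_{-j}).
\]
If $\delta>0$ and $\alpha=1+12\delta$, then
\begin{equation}\label{dep-eq}
\sum_{j=1}^n\exp\Bigl(-\alpha\Bigl(a_j+\frac{b_j}\delta\Bigr)\Bigr)\le n-1.
\end{equation}
\end{proposition}

\begin{proof}
Let $y_j\in(0,1]$ be the $j$th summand. If two of the $y_j$ are at most $\frac12$, there is nothing to prove. So after relabelling we may assume that $y_j>\frac12$ for all $j\ge2$. We will find numbers $\chi_j$ with $\sum_j\chi_j=1$ and $\chi_j\le1-y_j$, which gives \eqref{dep-eq}.

Let $u\coloneqq\Gamma(S)$, and let $\zeta$ be a standard gaussian in $\R^d$ independent of $X$. Put
\[
t\coloneqq\frac{4\delta}{1+4\delta},\qquad U\coloneqq\sqrt t\,u+\zeta.
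\]
Since $u$ is a standard gaussian and a function of $X$, we have $I(U;X)=\frac d2\log(1+t)$. By the chain rule, the numbers
\[
\chi_j\coloneqq\frac{I(U;X_j|X_1,\dots,X_{j-1})}{I(U;X)}
\]
sum to $1$.

\smallskip
\emph{The index $j=1$.} We have $H(u|X_1)=\frac d2\log(2\pi e)-\frac d2a_1$. Apply the entropy power inequality \cite{stam} conditionally on $X_1$, and average using the convexity of $x\mapsto\log(1+te^x)$. This gives
\[
I(U;X|X_1)=H(U|X_1)-H(\zeta)\ge\frac d2\log(1+te^{-a_1})\ge e^{-a_1}\,\frac d2\log(1+t).
\]
Hence $\chi_1\le1-e^{-a_1}\le1-y_1$.

\smallskip
\emph{The indices $j\ge2$.} We first show that $u$ is close to a function of $X_{-j}$. Let
\[
w\coloneqq\Gamma(S-X_j),\qquad v\coloneqq\Gamma(S|X_j)=\Gamma(S-X_j|X_j),
\]
where the last equality is \eqref{shift}. Use the inner product $\frac1d\E\langle\cdot,\cdot\rangle$ and its norm $\|\cdot\|$, in which $u,v,w$ are unit vectors. Let $\rho$ be the inner product of $u$ and $v$, and $\rho'$ that of $v$ and $w$. Since $I(S-X_j;X_j)\le I(X_{-j};X_j)$, Lemma \ref{transport} gives $\rho\ge e^{-a_j/2}$ and $\rho'\ge e^{-b_j/2}$. Therefore
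\[
\sigma\coloneqq\|u-\rho\rho'w\|\le\|u-\rho v\|+\|v-\rho'w\|\le\sqrt{1-e^{-a_j}}+\sqrt{b_j},
\]
and so
\begin{equation}\label{sigma}
\sigma^2\le(1+t)(1-e^{-a_j})+\Bigl(1+\frac1t\Bigr)b_j.
\end{equation}

The vector $w$ is a function of $X_{-j}$, and gaussians maximize entropy for a given second moment. Hence
\[
I(U;X_j|X_{-j})\le H(U-\sqrt t\,\rho\rho'w)-H(\zeta)\le\frac d2\log(1+t\sigma^2)\le\frac d2t\sigma^2.
\]
By the chain rule,
\[
I(U;X_j|X_1,\dots,X_{j-1})\le I(U,X_{-j};X_j)=\frac d2b_j+I(U;X_j|X_{-j})\le\frac d2(b_j+t\sigma^2).
\]
Divide by $I(U;X)$, and use \eqref{sigma} and the inequality $t/\log(1+t)\le1+t/2$. We get
\begin{align}
\chi_j&\le\Bigl(1+\frac t2\Bigr)\Bigl[(1+t)(1-e^{-a_j})+\Bigl(1+\frac2t\Bigr)b_j\Bigr]\notag\\
&\le1-e^{-a_j}+\frac{3t+t^2}2\,a_j+\Bigl(1+\frac t2\Bigr)\Bigl(1+\frac2t\Bigr)b_j.\label{chi-upper}
\end{align}
On the other hand, $e^{-a_j}-y_j\ge y_j\log(e^{-a_j}/y_j)\ge0$ and $y_j>\frac12$. Thus
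\begin{equation}\label{y-lower}
1-y_j\ge1-e^{-a_j}+\frac{\alpha-1}2\,a_j+\frac\alpha{2\delta}\,b_j.
\end{equation}
It remains to compare coefficients. Since $t=4\delta(1-t)$, we have
\[
3t+t^2=4\delta(1-t)(3+t)\le12\delta=\alpha-1
\]
and
\[
2\delta\Bigl(1+\frac t2\Bigr)\Bigl(1+\frac2t\Bigr)=\Bigl(1+\frac t2\Bigr)(1+6\delta)=1+6\delta+2\delta\,\frac{1+6\delta}{1+4\delta}\le1+9\delta\le\alpha.
\]
So \eqref{chi-upper} and \eqref{y-lower} give $\chi_j\le1-y_j$.
\end{proof}

\subsection{Proof of Theorem \ref{main-abbn}}

We may assume that each $f_j$ is the convolution of a compactly supported probability density with a gaussian. To see this, restrict each $f_j$ to a ball of radius $R$, renormalize, and convolve with a gaussian of variance $\eps$. If we let $R\to\infty$ and then $\eps\to0$, each $\|f_A\|_p$ converges to its original value, finite or not.

Let $X$ have the density \eqref{gibbs} with $A=[n]$. It is regular. Lemma \ref{var} holds with equality for $X$, and as an inequality for $X_{-j}$. Therefore
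\[
\frac d2\log\frac{N_p(f_{[n]})}{N_p(f_{[n]\setminus\{j\}})}\ge H(S)-H(S-X_j)+p'\bigl(D(X)-D(X_{-j})\bigr).
\]
In the notation of Proposition \ref{dependent},
\[
D(X)-D(X_{-j})=I(X_j;X_{-j})+D(X_j)\ge\frac d2b_j.
\]
Since $H(S|X_j)=H(S-X_j|X_j)$, we also have
\[
H(S)-H(S-X_j)=I(S;X_j)-I(S-X_j;X_j)\ge\frac d2(a_j-b_j).
\]
With $\delta\coloneqq p-1$ we have $p'-1=1/\delta$, and so
\[
\frac{N_p(f_{[n]\setminus\{j\}})}{N_p(f_{[n]})}\le\exp\Bigl(-a_j-\frac{b_j}\delta\Bigr).
\]
Raise this to the power $\alpha$, sum in $j$, and apply Proposition \ref{dependent}. This proves \eqref{lp-abbn}. The last assertion of the theorem is the case of $n+1$ equal densities. \qed

\begin{remark}[The size of the exponent]\label{optimal}
Let $f$ be the uniform density on the unit ball $B\subset\R^d$, and fix $0<\varrho<2$. If $|x|=\varrho$, then $B\cap(B+x)$ contains a cone of height $1-\varrho/2$ over a $(d-1)$-dimensional ball of radius $\sqrt{1-\varrho^2/4}$. As $f*f$ is radially decreasing, it follows that
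\[
\frac{\int(f*f)^p}{\int f^p}\ge e^{-o(d)}\varrho^d\Bigl(1-\frac{\varrho^2}4\Bigr)^{pd/2}\qquad\text{as }d\to\infty.
\]
Taking $\varrho^2=4/(p+1)$ gives
\[
\frac{N_p(f*f)}{N_p(f)}\le\Bigl(\frac{(p+1)^{p+1}}{4p^p}\Bigr)^{\frac1{p-1}}+o(1).
\]
So \eqref{lp-abbn} can hold for $n=2$ in every dimension only if $\alpha\ge\alpha_*(p)$, where $\alpha_*$ is Li's exponent from Remark \ref{renyi-rem}. One has $\alpha_*(p)=1+\frac{p-1}{4\log2}+O((p-1)^2)$ as $p\to1$, and $\alpha_*(p)\sim p/\log_2p$ as $p\to\infty$.
\end{remark}

\section{Open questions}\label{sec:questions}

\begin{question}[The Euclidean constant]
Does \eqref{bmw} hold whenever $p_A\le r\le2$? The couplings produced by Lemma \ref{glue} are not the optimal ones for gaussians, so a positive answer seems to need a further idea.
\end{question}

\begin{question}[Unbalanced exponents]
For $r\le2$, can the hypothesis $p_A\le r$ be removed from Theorem \ref{main-fy}?
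\end{question}

\begin{question}[The optimal exponent]
Does Theorem \ref{main-abbn} hold with $\alpha=\alpha_*(p)$? Is there an exponent $\alpha$, depending only on $p$, such that $N_p(f_{[n]})^\alpha\ge\sum_A\beta_AN_p(f_A)^\alpha$ for every fractional partition $\beta$?
\end{question}

\end{document}
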